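\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\def\eps{\varepsilon}
\def\tO{\tilde{O}}
\def\In{\mathrm{in}}
\def\Out{\mathrm{out}}

\title{Three Is the Optimal Ratio for Min-Diameter in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The min-diameter of a weighted directed graph is the maximum of $\min\{d(u,v),d(v,u)\}$ over all pairs of vertices. Dalirrooyfard et al.\ [ICALP 2019] gave a randomized $(4\ell-1)$-approximation in $\tO(mn^{1/(\ell+1)})$ time. Randomized near-linear time algorithms were later found with ratio $4$ [Chechik and Zhang, FOCS 2022] and ratio $3$ [Kirkpatrick, 2026]. The known conditional lower bounds exclude only ratios below $2$.

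We close this gap for near-linear time. First, we give a \emph{deterministic} $3$-approximation whose cost, for polynomial integer weights, is that of $O(\log^2 n)$ executions of Dijkstra's algorithm. Second, we prove that under the Orthogonal Vectors Hypothesis every ratio below $3$ requires $m^{1+1/168-o(1)}$ time, even for randomized algorithms and even if all weights are $0$ or $1$.
\end{abstract}

\section{Introduction}
The diameter is one of the most basic parameters of a graph. In a directed graph its meaning depends on how the two one-way distances between a pair of vertices are combined. Abboud, Vassilevska Williams and Wang~\cite{AVW} proposed the \emph{min-distance} $\min\{d(u,v),d(v,u)\}$, which is the relevant measure when either party may travel to the other. The largest min-distance in a graph is its \emph{min-diameter}.

The usual diameter has a $2$-approximation in near-linear time, by the triangle inequality. The min-distance violates that inequality. Nevertheless, \cite{AVW} obtained a near-linear time $2$-approximation for Min-Diameter in DAGs. For general graphs they showed that a ratio below $2$ requires almost quadratic time under the Orthogonal Vectors (OV) Hypothesis. Berger, Kaufmann and Vassilevska Williams~\cite{BKV} extended this bound to unweighted graphs.

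The first constant ratios in subquadratic time for general graphs are due to Dalirrooyfard, Vassilevska Williams, Vyas, Wein, Xu and Yu~\cite{DVV}. For each $\ell\ge1$ they gave a randomized $(4\ell-1)$-approximation in $\tO(mn^{1/(\ell+1)})$ time. Chechik and Zhang~\cite{CZ} achieved ratio $4$ in $\tO(m)$ time. Recently Kirkpatrick~\cite{Kir} achieved ratio $3$ in $\tO(m)$ time, again with a randomized algorithm. These results leave two questions. Which ratio between $2$ and $3$ is the best possible in near-linear time? Is randomness needed to reach it?

\subsection{Our Results}
We answer both questions. Our algorithm improves on every level of the hierarchy of \cite{DVV}, and it attains the ratio of \cite{Kir} without randomness.

\begin{theorem}\label{thm:alg}
There is a deterministic $O((m+n\log n)\log n\log(nM))$ time algorithm that, given a directed graph with edge weights in $\{0,1,\dots,M\}$ and min-diameter $D$, outputs an estimate $\tilde D$ with $D/3\le\tilde D\le D$.
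\end{theorem}

Our main result is that the ratio $3$ cannot be lowered. In the OV problem we are given two lists $A,B$ of $N$ vectors in $\{0,1\}^\lambda$, and we must decide whether some $a\in A$ and $b\in B$ are orthogonal. We use the moderate-dimension form of the \emph{OV Hypothesis}~\cite{GIKW}: for no $\eps>0$ does OV have a randomized $N^{2-\eps}\lambda^{O(1)}$ time algorithm. It is implied by the logarithmic-dimension form used in \cite{AVW,BKV}.\footnote{OV hardness was first derived from the Strong Exponential Time Hypothesis~\cite{Wil}, which has recently been reported false; see the account in \cite{Fis}. We do not use that hypothesis, and we know of no refutation of the OV Hypothesis. Theorem~\ref{thm:lb} is a reduction and holds unconditionally.}

\begin{theorem}\label{thm:lb}
Let $0<\delta\le2$ and $0\le c<1/168$. Suppose that a randomized $O(m^{1+c})$ time algorithm, given a directed graph with edge weights in $\{0,1\}$ and min-diameter $D$, outputs $\tilde D$ with $D/(3-\delta)\le\tilde D\le D$ with probability at least $2/3$. Then OV has a randomized $\tO(N^{2-\eps}\lambda^3)$ time algorithm, where $\eps=(1-168c)/169$.
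\end{theorem}

The exponent does not depend on $\delta$. Hence the two theorems determine the optimal ratio at all but finitely many levels of the hierarchy of \cite{DVV}.

\begin{corollary}
Under the OV Hypothesis, the smallest constant ratio achievable for weighted Min-Diameter in $\tO(m)$ time is exactly $3$. The same is true for $\tO(mn^{1/(\ell+1)})$ time, for every $\ell\ge168$.
\end{corollary}

We have not optimized the constant $1/168$, and we do not determine the exact time needed for ratios between $2$ and $3$. The lower bound extends to positive integer weights, but it says nothing about unweighted graphs.

\subsection{Our Techniques}
\subparagraph*{Binary search along a shortest path.}
Kirkpatrick~\cite{Kir} observed that a far pair of vertices divides the vertices close to both into two types, with no short path from the first type to the second. We find one vertex of each type deterministically and search a shortest path between them. Distances from the start of the path confine each search to a band of the graph. This replaces the random partitions of \cite{DVV,Kir}. Between strongly connected components we use the recursion of \cite{AVW} for DAGs.

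\subparagraph*{Long paths as certificates.}
The standard OV graph~\cite{RV} certifies by a two-edge path that one pair of vectors is not orthogonal. We build a DAG in which one long path certifies this for a whole block of pairs, at an amortized cost of $O(\lambda)$ edges per block. The path is kept on course by directions in convex position and a product whose two coordinates move alternately. Both devices come from Hesse's lower bound for shortcuts~\cite{Hes}; see also \cite{AB}.

\subparagraph*{Detours that disappear.}
We encode each block of the OV instance twice. The first encoding disconnects a pair of vertices if the block contains orthogonal vectors. The second supplies the other short paths within the block, and these vanish in the same event. This is what raises the gap from $2$ to $3$.

\subsection{Notation}
Graphs are directed, with $n$ vertices, $m$ edges and non-negative weights. We write $d(u,v)$ for the distance from $u$ to $v$, and we set $d_{min}(u,v)=\min\{d(u,v),d(v,u)\}$ and $D=\max_{u,v}d_{min}(u,v)$. A \emph{$0$-path} is a path, possibly empty, of weight $0$. A pair $(A,B)$ of lists of vectors is \emph{clean} if no $a\in A$ is orthogonal to any $b\in B$. We write $[k]=\{1,\dots,k\}$, and $\tO$ suppresses polylogarithmic factors.

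\subsection{Organization}
Section~\ref{sec:overview} outlines both proofs. Section~\ref{sec:cert} constructs the DAG used in the reduction. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{Overview}\label{sec:overview}
\subsection{The algorithm}
Suppose that $d_{min}(a,b)>3r$. If a vertex $x$ has min-distance at most $r$ to both $a$ and $b$, then either both reach $x$ within distance $r$, or $x$ reaches both. No step of length at most $r$ leads from a vertex of the first kind to a vertex of the second. So a sequence of such steps that starts with the first kind and ends with the second contains a vertex of neither kind. That vertex proves $D>r$, and binary search finds it. Since $a$ and $b$ are unknown, we explore all branches of the binary search. Along a shortest path, the branches at one depth involve almost disjoint parts of the graph.

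\subsection{The lower bound}
We want a graph with $D\le1$ if the OV instance is clean, and $D\ge3$ otherwise. The obstacle is the following. To be hard, the graph must route many pairs $(a_j,b_j)$ through shared vertices. Sharing creates short paths from $a_j$ to $b_{j'}$ and from $a_{j'}$ to $b_j$. In the clean case $a_j$ and $a_{j'}$ must also be close, say $d(a_j,a_{j'})\le1$. If this last path is always present, then $d(a_j,b_j)\le2$ whatever the input is.

We therefore divide the pairs of vectors into blocks and give each block its own subgraph, called a \emph{row}. Short paths such as the one from $a_j$ to $a_{j'}$ run through a DAG that is shared among the rows. This DAG leads from a row back to itself only if the entire block is clean. It may also lead into other rows, but we order the vertices so that such paths only move forward.

Finally, the vertices of the shared DAG must themselves be close to everything. For this we need a compact description of the rows that each of them \emph{cannot} reach. The product structure of the DAG provides one.

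\section{Preliminary Construction: Certifiers}\label{sec:cert}
Fix an integer $L\ge4$. A \emph{line} is a triple $x=(\xi,\eta,v)\in[L^2]\times[L^3]\times[L]$, and $v$ is its \emph{slope}. For $0\le t\le L$, its point at time $t$ is
\[x(t)=(\xi+tv,\ \eta+tv^2)\in\Pi:=[2L^2]\times[2L^3].\]
There are $L^6$ lines but only $4L^5$ points. Even so, a walk that changes lines cannot arrive where its original line does.

\begin{lemma}\label{lem:lines}
Let $x,x_1,\dots,x_L$ be lines with $x_1(0)=x(0)$, $x_L(L)=x(L)$, and $x_t(t)=x_{t+1}(t)$ for $1\le t<L$. Then $x_t=x$ for all $t$.
\end{lemma}
\begin{proof}
Let $v$ and $v_t$ be the slopes of $x$ and $x_t$. Summing $x_t(t)-x_t(t-1)=(v_t,v_t^2)$ over $t$ gives $\sum_t v_t=Lv$ and $\sum_t v_t^2=Lv^2$. Hence $\sum_t(v_t-v)^2=0$, and all slopes equal $v$. Two lines with the same slope and the same point at some time are equal.
\end{proof}

We call the DAG in the next lemma a \emph{certifier}.

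\begin{lemma}\label{lem:cert}
Let $k\ge2$ and $g=k^{12}$. Let $A$ and $B$ be lists of $gk$ vectors in $\{0,1\}^\lambda$, divided into groups $A_x$ and $B_y$ of $k$ vectors each, for $x,y\in[g]$. In $O(g^2\lambda)$ time we can build a DAG, whose number of vertices depends only on $k$ and $\lambda$, with vertices $\In(x,y)$ and $\Out(x,y)$ (not necessarily distinct for different pairs) such that:
\begin{enumerate}
\item $\In(x,y)$ reaches $\Out(x,y)$ if and only if $(A_x,B_y)$ is clean.
\item Every vertex $w$ is labeled with the indices of two sets $X(w),Y(w)$ from a family $\mathcal F$ of $O(g\lambda)$ subsets of $[g]$. If $w$ reaches $\Out(x,y)$, then $(x,y)\in X(w)\times Y(w)$. If $(A,B)$ is clean, the converse holds too.
\end{enumerate}
The sets in $\mathcal F$ can be listed in $O(g^2k^2\lambda)$ time from $B$ alone.
\end{lemma}
\begin{proof}
Put $L=k^2$ and identify $[g]$ with the set of lines. Identify $[L]$ with $[k]\times[k]$. For $t=(i,j)$, let $a_{x,t}$ be the $i$th vector of $A_x$ and let $b_{y,t}$ be the $j$th vector of $B_y$. As $t$ ranges over $[L]$, the pair $(a_{x,t},b_{y,t})$ ranges over $A_x\times B_y$.

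Below, $p,q$ range over $\Pi$, $x,y$ over the lines, and $z$ over $[\lambda]$. The vertices are $o_t(p,q)$ for $0\le t\le L$, and $\alpha_t(x,q)$, $\gamma_t(p,q,z)$ and $\beta_t(p,y)$ for $t\in[L]$. For every $t\in[L]$ the edges are
\begin{align*}
o_{t-1}(x(t-1),q)&\longrightarrow\alpha_t(x,q),\\
\alpha_t(x,q)&\longrightarrow\gamma_t(x(t),q,z)&&\text{if }a_{x,t}[z]=1,\\
\gamma_t(p,y(t-1),z)&\longrightarrow\beta_t(p,y)&&\text{if }b_{y,t}[z]=1,\\
\beta_t(p,y)&\longrightarrow o_t(p,y(t)).
\end{align*}
Set $\In(x,y)=o_0(x(0),y(0))$ and $\Out(x,y)=o_L(x(L),y(L))$. Since $|\Pi|=4g/L\le g$, each $t$ contributes $O(g^2\lambda/L)$ vertices and edges. The total is $O(g^2\lambda)$.

We prove property 1. A path from $\In(x,y)$ to $\Out(x,y)$ chooses a line $x_t$ at its $\alpha_t$-vertex and a line $y_t$ at its $\beta_t$-vertex. Lemma~\ref{lem:lines} gives $x_t=x$ and $y_t=y$ for all $t$. So such a path exists exactly when, for every $t$, the vectors $a_{x,t}$ and $b_{y,t}$ have a $1$ in a common coordinate.

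For property 2, let $\mathcal F$ consist of the sets $Z_L(p)=\{x:x(L)=p\}$ and, for $t=L,\dots,1$,
\[
Z_{t-1}(p)=\bigcup_{x:\,x(t-1)=p}Z_t(x(t)),\qquad
Z_t(q,z)=\bigcup_{y:\,y(t-1)=q,\ b_{y,t}[z]=1}Z_t(y(t)).
\]
There are $O(L|\Pi|\lambda)=O(g\lambda)$ of them. Listing them takes $O(Lg\lambda)$ unions of cost $O(g)$ each. We define $X(w)\times Y(w)$ as follows:
\[
\begin{array}{ll@{\qquad}ll}
o_t(p,q):&Z_t(p)\times Z_t(q),&\alpha_t(x,q):&Z_t(x(t))\times Z_{t-1}(q),\\[2pt]
\gamma_t(p,q,z):&Z_t(p)\times Z_t(q,z),&\beta_t(p,y):&Z_t(p)\times Z_t(y(t)).
\end{array}
\]
The product at $o_L(p,q)$ is exactly the set of pairs $(x,y)$ with $\Out(x,y)=o_L(p,q)$. At every other vertex of type $o$, $\beta$ or $\gamma$, the product is the union of the products at its out-neighbors. At $\alpha_t(x,q)$ that union is
\[Z_t(x(t))\times\bigcup\{Z_t(y(t)):\ y(t-1)=q,\ a_{x,t}\cdot b_{y,t}\ne0\}.\]
It is contained in the product at $\alpha_t(x,q)$, with equality if $(A,B)$ is clean. Property 2 follows by induction in reverse topological order.
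\end{proof}

\section{Min-Diameter Algorithm}\label{sec:alg}
Fix an integer $r\ge0$. In this section $u\to v$ means $d(u,v)\le r$. A \emph{violation} is a pair $u,v$ with $d_{min}(u,v)>r$. We describe a test that either finds a violation or certifies $D\le3r$.

\subsection{Algorithm Description}
Delete all edges of weight more than $r$. This does not change the relation $\to$, and it decreases no distance. Compute the strongly connected components of the remaining graph, in topological order. The test stops as soon as it finds a violation.

\paragraph*{Step 1: Choosing poles.}
Consider a component $Q$. Say that $S\subseteq Q$ \emph{dominates} if every $u\in Q$ has some $s\in S$ with $s\to u$. One multi-source execution of Dijkstra's algorithm in $Q$ decides this. Start with $S=Q$. While $|S|>1$, split $S$ into halves $S_1,S_2$, and if one of them dominates, replace $S$ by it. The process ends in one of two ways.
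\begin{itemize}
\item If $|S|=1$, its vertex is the only \emph{source pole} of $Q$.
\item If neither half dominates, choose for $i=1,2$ a vertex $v_i\in Q$ such that no $s\in S_i$ has $s\to v_i$. Check that $v_i\to s$ for all $s\in S_i$; a failure is a violation. The source poles of $Q$ are $v_1$ and $v_2$.
\end{itemize}
In both cases, every $u\in Q$ has $d(v,u)\le2r$ for some source pole $v$. The same procedure in the reversed graph gives at most two \emph{sink poles}, and every $u\in Q$ has $d(u,w)\le2r$ for some sink pole $w$.

\paragraph*{Step 2: Searching between components.}
We recurse on intervals of the topological order, starting with the whole order. Let $Q$ be the middle component of the current interval. Run Dijkstra's algorithm from and to each pole of $Q$ in the graph induced by the interval. Check whether the pole forms a violation with any vertex of the interval. Then recurse on the components before $Q$ and on those after $Q$. The computed distances are exact, since a path between two vertices of an interval stays in it.

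\paragraph*{Step 3: Searching along a path.}
Do the following for every component $Q$, every sink pole $w$ of $Q$, and every source pole $v\ne w$ of $Q$. Compute $\phi(u)=d(w,u)$ for all $u\in Q$, and a shortest path from $w$ to $v$. Let $x_0=w$, and let $x_{i+1}$ be the last vertex of the path with $\phi(x_{i+1})\le\phi(x_i)+r$, until we arrive at $x_t=v$. Each step advances because no edge is heavier than $r$. We have
\begin{equation}\label{eq:steps}
x_i\to x_{i+1}\qquad\text{and}\qquad\phi(x_{i+2})>\phi(x_i)+r.
\end{equation}
For $i<j$ define the inner and outer bands
\begin{align*}
U_{ij}&=\{u\in Q:\ \phi(x_i)-r\le\phi(u)\le\phi(x_j)+r\},\\
U^+_{ij}&=\{u\in Q:\ \phi(x_i)-2r\le\phi(u)\le\phi(x_j)+2r\}.
\end{align*}
We recurse on pairs $(i,j)$, starting with $(0,t)$. If $j=i+1$, return. Otherwise let $l=\lfloor(i+j)/2\rfloor$, and run Dijkstra's algorithm from and to $x_l$ in the graph induced by $U^+_{ij}$. If both computed distances exceed $r$ for some $u\in U_{ij}$, report the pair $x_l,u$. If not, recurse on $(i,l)$ and $(l,j)$.

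\subsection{Analysis}
\begin{lemma}
Every pair reported in Step 3 is a violation.
\end{lemma}
\begin{proof}
Let $y$ lie on a path of length at most $r$ from $u$ to $u'$, where $u,u'\in U_{ij}$. Then $y\in Q$ and $\phi(u')-r\le\phi(y)\le\phi(u)+r$, so $y\in U^+_{ij}$. Since $x_l\in U_{ij}$, the searches miss no path of length at most $r$ between $x_l$ and $U_{ij}$.
\end{proof}

\begin{lemma}
If the test finds no violation, then $D\le3r$.
\end{lemma}
\begin{proof}
Suppose that $d_{min}(a,b)>3r$. Consider the last interval in Step 2 that contains both $a$ and $b$, and let $Q$ be its middle component. Every pole of $Q$ has min-distance at most $r$ to both vertices. If $a$ came before $Q$ and $b$ after $Q$, then $a\to w\to b$ for any pole $w$, a contradiction. The opposite order is excluded in the same way. So we may assume $a\in Q$.

Choose a sink pole $w$ of $Q$ with $d(a,w)\le2r$. Then $w\not\to b$, so $b\to w$. This implies $w\not\to a$, so $a\to w$. Symmetrically, some source pole $v$ has $v\to a$ and $v\to b$. In particular $b\in Q$ and $v\ne w$.

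Consider Step 3 for $w$ and $v$. Call $(i,j)$ \emph{critical} if $a\to x_i$, $b\to x_i$, $x_j\to a$ and $x_j\to b$. The pair $(0,t)$ is critical. Let $(i,j)$ be a critical pair of the recursion with $j\ge i+2$. The triangle inequality gives $a,b\in U_{ij}$, so $x_l$ has min-distance at most $r$ to both. If $a\to x_l$, then $x_l\not\to b$, so $b\to x_l$ and $(l,j)$ is critical. Otherwise $x_l\to a$, and by the same reasoning $(i,l)$ is critical.

Thus some pair $(i,i+1)$ is critical. Then $a\to x_i\to x_{i+1}\to b$, which contradicts $d(a,b)>3r$.
\end{proof}

\paragraph*{Runtime analysis.}
Let $T=m+n\log n$. Step 1 performs $O(\log n)$ searches within each component. The intervals at one depth of Step 2 are disjoint. So both steps take $O(T\log n)$ time.

For Step 3, fix $Q$, $w$, $v$ and a depth of the recursion. The ranges $[\phi(x_i),\phi(x_j)]$ with $j\ge i+2$ at this depth have disjoint interiors, and by \eqref{eq:steps} each is longer than $r$. A vertex $u$ lies in $U^+_{ij}$ only if the range meets $[\phi(u)-2r,\phi(u)+2r]$, which happens for at most six ranges. After sorting $Q$ by $\phi$, we can build each induced graph by scanning the edges of its vertices. Hence Step 3 also takes $O(T\log n)$ time in total.

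\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If the test finds a violation for $r=nM$, then $D=\infty$. If it finds none for $r=0$, then $D=0$. Otherwise perform a binary search, maintaining a lower value at which the test finds a violation and an upper value at which it does not. After $O(\log(nM))$ tests these values are $r-1$ and $r$ for some $r$. Since $D$ is an integer, $r\le D\le3r$. We output $\tilde D=r$.
\end{proof}

\section{Min-Diameter Lower Bound}\label{sec:lb}
Theorem~\ref{thm:lb} will follow from the next lemma, which encodes $k^{338}$ pairs of vectors in $O(k^{336}\lambda^2)$ edges.

\begin{lemma}\label{lem:main}
Let $k\ge2$, and let $A,B$ be lists of $k^{169}$ vectors in $\{0,1\}^\lambda$. After $O(k^{338}\lambda)$ time of preprocessing that depends only on $B$, we can build in $O(k^{336}\lambda^2)$ time a weakly connected graph $G$ with weights in $\{0,1\}$ such that $D\le1$ if $(A,B)$ is clean, and $D\ge3$ otherwise.
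\end{lemma}

\subsection{Construction}
Edges have weight $0$ unless we say otherwise.

\paragraph*{Step 1: Rows.}
Divide $A$ and $B$ into $g=k^{156}$ groups $A_x$ and $B_y$ of $k^{13}$ vectors each. Let $C$ be the certifier of Lemma~\ref{lem:cert} for these groups, with $k^{13}$ in place of $k$. Listing its family $\mathcal F$ is the preprocessing. A \emph{row} is a pair $\rho=(x,y)$. We also number the rows $1,\dots,P$, where $P=g^2$.

For each row $\rho=(x,y)$ we build a graph $H_\rho$. Divide $A_x$ and $B_y$ into $k^{12}$ subgroups of $k$ vectors each, and take the certifier for these subgroups. For each pair $j$ of subgroup indices, add two \emph{twins} $a_j,b_j$, an edge from $a_j$ to $\In(j)$, and an edge of weight $1$ from $\Out(j)$ to $b_j$.

The vertices of the graphs $H_\rho$ are the \emph{main} vertices of $G$. We assign them \emph{positions} $1,\dots,s$ within their row. The pairs of twins come first, and the two twins of a pair share a position. The remaining vertices follow in topological order, one per position. The number $s=O(k^{24}\lambda)$ is the same for all rows. The \emph{cell} $(\rho,i)$ consists of the one or two main vertices of row $\rho$ at position $i$.

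\paragraph*{Step 2: Relays.}
For every position $i$, add a copy $C_i$ of $C$, and add vertices $e_{\rho,i},f_{\rho,i},h_{\rho,i}$ for every row $\rho$. All these vertices are \emph{relays}. For every $\rho$ and $i$ add the following edges, omitting those with an index out of range:
\begin{enumerate}
\item from each vertex of cell $(\rho,i)$ to $e_{\rho+1,i}$, to $f_{\rho-1,i}$, and to the vertex $\In(\rho)$ of $C_i$;
\item from $e_{\rho,i}$ to $e_{\rho+1,i}$ and to $h_{\rho,i}$;
\item from $f_{\rho,i}$ to $f_{\rho-1,i}$ and to $h_{\rho,i+1}$;
\item from the vertex $\Out(\rho)$ of $C_i$ to $h_{\rho,i+1}$;
\item from $h_{\rho,i}$ to $h_{\rho,i+1}$;
\item with weight $1$, from $h_{\rho,i}$ to each vertex of cell $(\rho,i)$.
\end{enumerate}
Thus the $e$-vertices lead to higher rows and the $f$-vertices to lower rows. A $0$-path from a row to its own $h$-vertices has to cross a copy of $C$.

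We define a linear order $\prec$ on the main vertices and relays. For $i=1,\dots,s$ in turn, list the following:
\begin{itemize}
\item for $\rho=1,\dots,P$ in turn, first $e_{\rho,i}$, then $h_{\rho,i}$, then the vertices of cell $(\rho,i)$;
\item then $f_{P,i},\dots,f_{1,i}$;
\item then the vertices of $C_i$ in topological order.
\end{itemize}
Every edge so far goes forward in $\prec$, except for the edges of weight $1$ inside the graphs $H_\rho$.

Each relay $w$ has a \emph{range} $K(w)$, which is a set of cells:
\begin{align*}
K(h_{\rho,i})&=\{\rho\}\times[i,s],&K(e_{\rho,i})&=[\rho,P]\times[i,s],\\
K(f_{\rho,i})&=[1,\rho]\times[i+1,s],&K(w)&=(X(w)\times Y(w))\times[i+1,s]\quad\text{for }w\in C_i.
\end{align*}

\paragraph*{Step 3: Shortcuts.}
A \emph{shortcut} is a pair $(u,w)$ in which $w$ is a relay and either
\begin{itemize}
\item $u$ is a relay with $u\prec w$, or
\item $u$ is a main vertex whose cell is not in $K(w)$.
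\end{itemize}
Shortcuts should act as edges of weight $1$, but there are too many to add one by one. We implement them with new vertices called \emph{collectors}. A collector for a set $U$ is reachable, by $0$-paths whose internal vertices are collectors, from the members of $U$ and from no other main vertex or relay. We build collectors for these sets:
\begin{enumerate}
\item[(a)] Each initial segment of the relays under $\prec$; the main vertices with position at most $i$, for each $i$; and the main vertices with row at most $\rho$, or with row at least $\rho$, for each $\rho$. Each of these four families is nested. So each collector needs only an edge from the previous collector and edges from its new members.
\item[(b)] For each $x\in[g]$, the main vertices whose row has first index $x$. Then, for each $X\in\mathcal F$, the main vertices whose row has first index outside $X$. A collector of the latter kind needs at most $g$ edges from collectors of the former kind. We do the same for the second index.
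\end{enumerate}
For each relay $w$, the tails of the shortcuts into $w$ form a union of at most four of these sets: one of relays, one defined by position, and two defined by row. Add an edge of weight $1$ from each of the corresponding collectors to $w$.

Finally add a vertex $\omega$, an edge from every other vertex to $\omega$, and an edge of weight $1$ from $\omega$ to every collector. This completes $G$.

\subsection{Analysis}
The first observation follows from the edges of Step 2 and property 2 of Lemma~\ref{lem:cert}.

\begin{observation}\label{obs:range}
If a relay $w$ has a $0$-path to $h_{\rho,i}$, then $(\rho,i')\in K(w)$ for every position $i'\ge i$. If $(A,B)$ is clean and $(\rho,i)\in K(w)$, then $w$ has a $0$-path to $h_{\rho,i}$.
\end{observation}

\begin{lemma}\label{lem:yes}
If $(A,B)$ is clean, then $D\le1$.
\end{lemma}
\begin{proof}
Every vertex reaches $\omega$ and all collectors within distance $1$. Any two relays are joined by a shortcut. Consider a relay $w$ and a main vertex $u$. If the cell of $u$ is in $K(w)$, then $d(w,u)\le1$ by Observation~\ref{obs:range}. Otherwise $(u,w)$ is a shortcut.

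It remains to consider two main vertices $u$ and $u'$, in cells $(\rho,i)$ and $(\rho',i')$. If the cells coincide, the vertices are twins $a_j,b_j$, and $d(a_j,b_j)\le1$ by property 1 of Lemma~\ref{lem:cert}. Otherwise we may assume that $i<i'$, or that $i=i'$ and $\rho<\rho'$. Then $u$ has a $0$-path to $h_{\rho',i'}$. It passes through the $e$-vertices if $\rho<\rho'$, and through the $f$-vertices if $\rho>\rho'$. If $\rho=\rho'$, it passes through $C_i$, where $\In(\rho)$ reaches $\Out(\rho)$. Hence $d(u,u')\le1$.
\end{proof}

\begin{lemma}\label{lem:no}
If $(A,B)$ is not clean, then $D\ge3$.
\end{lemma}
\begin{proof}
Fix an orthogonal pair of vectors. Let $\rho$ be its row, let $j$ be its pair of subgroups, and let $i$ be the position of the twins $a_j,b_j$ of $H_\rho$. We record three facts.
\begin{enumerate}
\item[(i)] Inside $H_\rho$ there is no path between $a_j$ and $b_j$ in either direction. Indeed, the $b$-twins are sinks of $H_\rho$, and $\In(j)$ does not reach $\Out(j)$.
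\item[(ii)] A $0$-path that ends at a main vertex stays in the row of that vertex. This is because every edge entering a row from outside has weight $1$.
\item[(iii)] No vertex of $H_\rho$ has a $0$-path to any $h_{\rho,i'}$. A $0$-path that leaves $H_\rho$ through an $e$- or $f$-vertex reaches $h$-vertices only of other rows. The same holds for a path through a copy of $C$, since $\In(\rho)$ does not reach $\Out(\rho)$. Collectors and $\omega$ have no $0$-path to a relay.
\end{enumerate}

Suppose that there is a path of weight at most $2$ from $u$ to $u'$, where $\{u,u'\}=\{a_j,b_j\}$. Going from $\omega$ to a main vertex takes three edges of weight $1$: one into a collector, one into a relay, and one into a row. So the path avoids $\omega$. Replace each of its passages through collectors by the corresponding shortcut, regarded as an edge of weight $1$. The path now has only main vertices and relays. Its edges of weight $0$ go forward in $\prec$, and so do all its edges whose tail is a relay.

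By (i) the path leaves $H_\rho$. It first returns by an edge of weight $1$ out of some $h_{\rho,i'}$. By (iii), before reaching $h_{\rho,i'}$ it uses an edge $(v,w)$ of weight $1$ with $w\notin H_\rho$. These two edges account for all of its weight. Every edge into $u'$ has weight $1$, so the returning edge is the last edge of the path, and $i'=i$.

There are thus $0$-paths from $u$ to $v$ and from $w$ to $h_{\rho,i}$, and so
\[w\preceq h_{\rho,i}\prec u\preceq v.\]
The edge $(v,w)$ goes backward, so $v$ is a main vertex. By (ii) it lies in row $\rho$, and its position is at least $i$. Since $w\notin H_\rho$, the backward edge $(v,w)$ must be a shortcut. Hence the cell of $v$ is not in $K(w)$. But $w$ has a $0$-path to $h_{\rho,i}$, so Observation~\ref{obs:range} puts this cell in $K(w)$. This contradiction shows that $d_{min}(a_j,b_j)\ge3$.
\end{proof}

\paragraph*{Runtime analysis.}
Listing $\mathcal F$ takes $O(g^2k^{26}\lambda)=O(k^{338}\lambda)$ time. The $P=k^{312}$ rows have size $O(k^{24}\lambda)$ each. Step 2 adds $O(sP\lambda)=O(k^{336}\lambda^2)$ vertices and edges. Step 3 adds $O(1)$ vertices and edges per main vertex or relay, and $O(g|\mathcal F|)=O(P\lambda)$ more. Given $\mathcal F$, each part can be built in time linear in its size bound. Together with Lemmas~\ref{lem:yes} and~\ref{lem:no}, this proves Lemma~\ref{lem:main}.

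\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Given an OV instance with $N$ vectors per list, let $k=\lceil N^{1/338}\rceil$. Divide both lists into $O(N/k^{169})$ parts of $k^{169}$ vectors, repeating vectors to fill the last part. Preprocess each part of $B$ once. This takes $O(Nk^{169}\lambda)=O(N^{3/2}\lambda)$ time in total.

For every pair of parts, build the graph of Lemma~\ref{lem:main}. Run the assumed algorithm on it $O(\log N)$ times and let $\tilde D$ be the median output. With high probability all these medians are valid estimates. Then $\tilde D\le1$ for each clean pair of parts, and $\tilde D\ge3/(3-\delta)>1$ for each other pair. This decides the instance. Apart from the preprocessing, the time is
\[
\tO\!\left(\frac{N^2}{k^{338}}\,\bigl(k^{336}\lambda^2\bigr)^{1+c}\right)
\le\tO\!\left(N^2k^{336c-2}\lambda^3\right)
=\tO\!\left(N^{2-(1-168c)/169}\lambda^3\right).\qedhere
\]
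\end{proof}

Zero weights are only a convenience. If $G$ has $n$ vertices, replace the weights $0$ and $1$ by $1$ and $W=\lceil3n/\delta\rceil$. The two cases become $D\le W+n$ and $D\ge3W>(3-\delta)(W+n)$. So Theorem~\ref{thm:lb} also holds for positive integer weights of size $O(n/\delta)$.

\begin{thebibliography}{99}
\bibitem{AB} A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM}, 64(4), 2017.
\bibitem{AVW} A. Abboud, V. Vassilevska Williams, and J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. In \emph{SODA}, 2016.
\bibitem{BKV} A. Berger, J. Kaufmann, and V. Vassilevska Williams. Approximating min-diameter: standard and bichromatic. arXiv:2308.08674, 2023.
\bibitem{CZ} S. Chechik and T. Zhang. Constant approximation of min-distances in near-linear time. In \emph{FOCS}, 2022.
\bibitem{DVV} M. Dalirrooyfard, V. Vassilevska Williams, N. Vyas, N. Wein, Y. Xu, and Y. Yu. Approximation algorithms for min-distance problems. In \emph{ICALP}, 2019. arXiv:1904.11606.
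\bibitem{Fis} N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{GIKW} J. Gao, R. Impagliazzo, A. Kolokolova, and R. Williams. Completeness for first-order properties on sparse structures with algorithmic applications. In \emph{SODA}, 2017.
\bibitem{Hes} W. Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{SODA}, 2003.
\bibitem{Kir} Y. Kirkpatrick. Improved approximation of min-distances in near-linear time. arXiv:2607.09588, 2026.
\bibitem{RV} L. Roditty and V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. In \emph{STOC}, 2013.
\bibitem{Wil} R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.}, 348(2--3), 2005.
\end{thebibliography}
\end{document}
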